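# A short proof that noncommutative Hardy algebras are reflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmer proved that the Hardy algebra $H^\infty(E)$ of a $W^*$-correspondence over a factor is reflexive in every representation induced by a reducible normal representation of the factor. We give a short, self-contained proof. It rests on the fact that an operator in $\operatorname{Alg}\operatorname{Lat}\mathcal A$ commutes with every idempotent in the commutant of $\mathcal A$. One more short lemma removes both of Helmer's hypotheses: the conclusion holds for every $W^*$-algebra and every faithful normal representation.

## 1. Introduction

For $\mathcal A\subseteq B(K)$, let $\operatorname{Alg}\operatorname{Lat}\mathcal A$ be the set of bounded operators that preserve every closed $\mathcal A$-invariant subspace. It always contains $\mathcal A$, and $\mathcal A$ is *reflexive* if the two are equal.

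Let $E$ be a $W^*$-correspondence over a $W^*$-algebra $M$, and let $H^\infty(E)$ be its Hardy algebra in the sense of Muhly and Solel [9]. A faithful normal representation $\pi:M\to B(H)$ induces a representation $\rho_\pi$ of $H^\infty(E)$. The definitions are recalled in Section 2. The main theorem of [6] is the following; we use the numbering of the 2014 arXiv version.

**Theorem A** (Helmer [6, Theorem 3.18]). *If $M$ is a factor and $\pi$ is a reducible faithful normal representation of $M$, then $\rho_\pi(H^\infty(E))$ is reflexive.*

### Previous results

Reflexivity is due to Sarason [13] for $M=E=\mathbb C$, and to Arias and Popescu [1] for $M=\mathbb C$, $E=\mathbb C^d$. Davidson and Pitts [4] proved hyperreflexivity for $d\ge2$. Bercovici [2] extended this to all weakly closed algebras whose commutant contains two isometries with orthogonal ranges.

Kribs and Power [8] proved reflexivity for the algebras of directed graphs, and Kakariadis [7] for semicrossed products by unitarily implemented automorphisms. Ji [5] proved it for the analytic Toeplitz algebras of type 1 subdiagonal algebras of multiplicity one. Bickerton and Kakariadis [3] translated Helmer's argument to $w^*$-semicrossed products. They obtained reflexivity for semicrossed products of factors on separable Hilbert spaces, and for automorphic actions on maximal abelian algebras.

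To my knowledge, Helmer's is the only previous proof of Theorem A for a general correspondence. It has four stages.

1. The Fourier coefficients of an operator in $\operatorname{Alg}\operatorname{Lat}\rho_\pi(H^\infty(E))$ are shown to lie in the same algebra.
2. Each matrix block of each coefficient is identified, using the duality theory of $W^*$-correspondences.
3. The main diagonal is shown to be constant, using Cauchy transforms and a generalized symmetric Fock space.
4. The other diagonals are shown to be constant, by applying stage 2 again to representations induced from auxiliary wandering subspaces.

For general $M$, Helmer obtains partial results: the form of the blocks, and the fact that the zeroth coefficient belongs to the Hardy algebra [6, Theorems 3.7 and 3.15].

### What is new

We prove Theorem A by establishing, for $\mathcal A=\rho_\pi(H^\infty(E))$, the inclusions
$$\operatorname{Alg}\operatorname{Lat}\mathcal A\subseteq\mathcal A''\subseteq\mathcal A .$$

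The first is a single computation with idempotents (Lemma 1). It is the only place where invariant subspaces appear, and it does not involve correspondences. The second is the bicommutant theorem of Muhly and Solel [9, Corollary 3.10]. So that no work is hidden in a citation, we prove it directly (Proposition 2).

The proof needs no duality theory, symmetric Fock space, Cauchy transform or wandering subspace, and it uses no result of [6]. Apart from the basic constructions in Section 2, its tools are the spectral theorem, von Neumann's double commutant theorem and the Fejér kernel.

Replacing Lemma 1 by a slightly longer lemma gives a stronger theorem, which I have not found in the literature.

**Theorem B.** *For every $W^*$-correspondence $E$ over any $W^*$-algebra $M$, and every faithful normal representation $\pi$ of $M$, the algebra $\rho_\pi(H^\infty(E))$ is reflexive.*

No separability is assumed. The module $E$ need not be full, and its left action need not be injective.

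## 2. Notation

This section recalls standard constructions [9, 10, 12]. Inner products are linear in the second variable, representations are unital, and $[S,T]=ST-TS$.

A *$W^*$-correspondence* over $M$ is a self-dual right Hilbert $M$-module $E$ with a normal unital left action of $M$ by adjointable operators. *Self-dual* means that every bounded right $M$-linear map $E\to M$ has the form $\zeta\mapsto\langle\xi,\zeta\rangle$ for some $\xi\in E$.

Let $E^{\otimes n}$ be the self-dual tensor powers, with $E^{\otimes0}=M$, and let $\mathcal F(E)$ be their self-dual direct sum. Each $\xi\in E^{\otimes j}$, $j\geq 0$, defines a creation operator $\zeta\mapsto\xi\otimes\zeta$ on $\mathcal F(E)$. For $j=0$ this is the left action of $M$. The *Hardy algebra* $H^\infty(E)$ is the ultraweakly closed linear span of the creation operators in the $W^*$-algebra $\mathcal L(\mathcal F(E))$. Equivalently, it is the ultraweakly closed algebra generated by those with $j\le 1$.

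Fix a faithful normal representation $\pi:M\to B(H)$, and put
$$K=\mathcal F(E)\otimes_\pi H=\bigoplus_{n\ge0}K_n,\qquad K_n=E^{\otimes n}\otimes_\pi H,\qquad K_0=H.$$
Let $P_n$ be the projection onto $K_n$. The map $\rho_\pi(X)=X\otimes I_H$ is a faithful normal representation of $\mathcal L(\mathcal F(E))$ on $K$. Hence $\rho_\pi(H^\infty(E))$ is the ultraweakly closed span of the operators
$$L_\xi x=\xi\otimes x\qquad(\xi\in E^{\otimes j},\ j\ge0,\ x\in K).$$
Here we identify $E^{\otimes j}\otimes K_n$ with $K_{j+n}$.

For $a\in M$ write $\sigma(a)=L_a$. Then $\sigma$ is a normal representation of $M$ that commutes with every $P_n$ and restricts to $\pi$ on $H$. The inner product satisfies
$$\langle\xi\otimes x,\zeta\otimes y\rangle=\langle x,\sigma(\langle\xi,\zeta\rangle)y\rangle\qquad(\xi,\zeta\in E^{\otimes j}).\tag{1}$$

The commutant $\pi(M)'$ acts faithfully and normally on $K$ by $R_b=I\otimes b$. More generally, call a bounded operator $\eta:H\to K_n$ an *intertwiner of degree $n$* if $\eta\pi(a)=\sigma(a)\eta$ for all $a\in M$. The intertwiners of degree $0$ are the elements of $\pi(M)'$. For any intertwiner $\eta$, put
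$$R_\eta(\xi\otimes h)=\xi\otimes\eta h .$$
We have $\eta^*\eta\in\pi(M)'$, and (1) gives $\langle R_\eta x,R_\eta y\rangle=\langle x,R_{\eta^*\eta}y\rangle$ for finite sums $x,y$ of elementary tensors. So $R_\eta$ is a well-defined bounded operator on $K$, and
$$R_\eta|_H=\eta,\qquad R_\eta K_m\subseteq K_{m+n},\qquad R_\eta^*R_\eta=R_{\eta^*\eta}.\tag{2}$$
Both $R_\eta L_\xi$ and $L_\xi R_\eta$ send $\zeta\otimes h$ to $\xi\otimes\zeta\otimes\eta h$. Thus every $R_\eta$ commutes with $\rho_\pi(H^\infty(E))$.

## 3. Proof of Theorem A

Let $\mathcal A$ be any set of operators on a Hilbert space, and let $T\in\operatorname{Alg}\operatorname{Lat}\mathcal A$. Then:

> $(*)$ $T$ commutes with every idempotent in $\mathcal A'$, and with every self-adjoint operator in $\mathcal A'$.

Indeed, the range and kernel of an idempotent in $\mathcal A'$ are closed and $\mathcal A$-invariant, so $T$ preserves both. The second assertion follows because the spectral projections of a self-adjoint element of $\mathcal A'$ lie in $\mathcal A'$.

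The next lemma is a variant of the classical graph-subspace argument for ampliations (see [11]).

**Lemma 1.** *Let $\mathcal A$ be any set of operators on a Hilbert space $K$. Suppose that $\mathcal A'$ contains a factor $N\ne\mathbb CI$ with unit $I$. Then $\operatorname{Alg}\operatorname{Lat}\mathcal A\subseteq\mathcal A''$.*

*Proof.* Let $T\in\operatorname{Alg}\operatorname{Lat}\mathcal A$ and $R\in\mathcal A'$. By $(*)$, $T$ commutes with $N$. Choose nonzero projections $p,q\in N$ with $p+q=I$. For $a,b\in N$, the operator $p+qaRbp$ is an idempotent in $\mathcal A'$. By $(*)$ again,
$$0=[T,\,p+qaRbp]=qa\,[T,R]\,bp .$$
So $[T,R]$ maps $NpK$ into $(NqK)^\perp$. The projections onto the closed spans of $NpK$ and $NqK$ are nonzero central projections of $N$, so both equal $I$. Hence $[T,R]=0$. ∎

We return to the notation of Section 2. The following is a form of the Muhly–Solel bicommutant theorem. Steps 1 and 2 of the proof are standard arguments; compare [12] and [9, Lemma 3.5], respectively.

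**Proposition 2.** *Let $M$ be any $W^*$-algebra and $\pi$ a faithful normal representation. If $T\in B(K)$ commutes with $R_\eta$ for every intertwiner $\eta$, then $T\in\rho_\pi(H^\infty(E))$.*

*Proof.* **Step 1: there are $\xi_j\in E^{\otimes j}$ such that $Th=\sum_{j\ge0}\xi_j\otimes h$ for all $h\in H$.**

Fix $j$. Consider the operators $T_j=P_jT|_H$ and $\ell_\zeta=L_\zeta|_H$, for $\zeta\in E^{\otimes j}$. They map $H$ to $K_j$ and satisfy $T_jb=R_bT_j$ and $\ell_\zeta b=R_b\ell_\zeta$ for all $b\in\pi(M)'$. Therefore $T_j^*\ell_\zeta\in\pi(M)''=\pi(M)$.

The map $\zeta\mapsto\pi^{-1}(T_j^*\ell_\zeta)$ is bounded and right $M$-linear. By self-duality and (1), there is $\xi_j\in E^{\otimes j}$ with
$$T_j^*\ell_\zeta=\pi(\langle\xi_j,\zeta\rangle)=\ell_{\xi_j}^*\ell_\zeta\qquad(\zeta\in E^{\otimes j}).$$
The ranges of the $\ell_\zeta$ span a dense subspace of $K_j$, so $T_j=\ell_{\xi_j}$.

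**Step 2: the ranges of the intertwiners of degree $n$ span a dense subspace of $K_n$.**

The projection onto the closed span of $\sigma(M)'H$ lies in $\sigma(M)''=\sigma(M)$. Write it as $\sigma(c)$. It is the identity on $H$, so $\pi(c)=I_H$, and $c=1$ because $\pi$ is faithful. Thus the vectors $Sh$, with $S\in\sigma(M)'$ and $h\in H$, span a dense subspace of $K$. Now apply $P_n$, and note that $P_nS|_H$ is an intertwiner of degree $n$.

**Step 3: summation.**

For an intertwiner $\eta$ of degree $n$ and $h\in H$, Step 1 gives
$$T\eta h=TR_\eta h=R_\eta Th=\sum_{j\ge0}\xi_j\otimes\eta h .$$
By Step 2, it follows that $P_mTP_n=L_{\xi_{m-n}}P_n$ for $m\ge n$, and $P_mTP_n=0$ for $m<n$.

Let $W_t=\sum_ne^{int}P_n$, and let $F_k(t)=\sum_{|j|<k}(1-|j|/k)e^{ijt}$ be the Fejér kernel. Define the weak integral
$$A_k=\frac1{2\pi}\int_0^{2\pi}F_k(t)\,W_tTW_t^*\,dt .$$
Its blocks are $P_mA_kP_n=\max\{0,\,1-|m-n|/k\}\,P_mTP_n$. Hence
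$$A_k=\sum_{0\le j<k}\Bigl(1-\frac jk\Bigr)L_{\xi_j}\in\rho_\pi(H^\infty(E)).$$
Since $F_k\ge0$ has mean $1$, we have $\|A_k\|\le\|T\|$. Each block of $A_k$ converges to the corresponding block of $T$, so $A_k\to T$ ultraweakly. Thus $T\in\rho_\pi(H^\infty(E))$. ∎

**Proof of Theorem A.** Put $\mathcal A=\rho_\pi(H^\infty(E))$. Its commutant contains the von Neumann algebra $N=\{R_b:b\in\pi(M)'\}$, which is isomorphic to $\pi(M)'$. This is a factor because $M$ is, and $N\ne\mathbb CI$ because $\pi$ is reducible. By Lemma 1, every $T\in\operatorname{Alg}\operatorname{Lat}\mathcal A$ commutes with $\mathcal A'$, and in particular with every $R_\eta$. By Proposition 2, $T\in\mathcal A$. ∎

## 4. Removing the hypotheses

In general the commutant may have no nontrivial idempotents, as happens for the classical algebra $H^\infty(\mathbb D)$. In that case Sarason [13] used the eigenvectors of the backward shift. We adapt his idea, replacing the eigenspaces $\ker(R^*-\lambda I)$ by the spaces $\ker(R^*-\lambda R^*R)$. These are large enough even when $R$ is far from isometric, for example nilpotent.

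**Lemma 3.** *Let $\mathcal A$ be any set of operators on a Hilbert space $K=\bigoplus_{m\ge0}K_m$. Suppose that $R$ and $R^*R$ belong to $\mathcal A'$, and that there is $n\ge1$ with $RK_m\subseteq K_{m+n}$ for all $m$. Then every $T\in\operatorname{Alg}\operatorname{Lat}\mathcal A$ commutes with $R$.*

*Proof.* Put $C=[T,R]$. For real $\lambda$, let $B_\lambda=R-\lambda R^*R\in\mathcal A'$. By $(*)$, $T$ commutes with $R^*R$, so
$$C=TB_\lambda-B_\lambda T.$$
The subspace $\overline{B_\lambda K}$ is $\mathcal A$-invariant, hence $T$-invariant, so it contains the range of $C$. Therefore $C^*$ vanishes on the kernel of $B_\lambda^*=R^*(I-\lambda R)$.

If $w\in\ker R^*$ and $|\lambda|\,\|R\|<1$, this kernel contains $(I-\lambda R)^{-1}w$. Thus
$$\sum_{k\ge0}\lambda^k\,C^*R^kw=0 ,$$
and every coefficient of this power series is zero. So $C^*$ vanishes on the $R$-invariant subspace
$$V=\overline{\operatorname{span}}\,\{R^kw:\ k\ge0,\ w\in\ker R^*\}.$$

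Set $K_m=0$ for $m<0$. Since $R^*K_m\subseteq K_{m-n}$, we have
$$K_m=(K_m\cap\ker R^*)\oplus\overline{RK_{m-n}} .$$
By induction on $m$, every $K_m$ lies in $V$. Hence $V=K$ and $C=0$. ∎

**Proof of Theorem B.** Let $\mathcal A=\rho_\pi(H^\infty(E))$ and $T\in\operatorname{Alg}\operatorname{Lat}\mathcal A$. Let $\eta$ be an intertwiner of degree $n$. If $n=0$, then $R_\eta$ is a linear combination of two self-adjoint elements of $\mathcal A'$, so it commutes with $T$ by $(*)$. If $n\ge1$, then (2) shows that Lemma 3 applies to $R_\eta$, so again it commutes with $T$. By Proposition 2, $T\in\mathcal A$. ∎

For a normal $*$-endomorphism $\alpha$ of $M$, let ${}_\alpha M$ be the correspondence $\alpha(1)M$ with inner product $\langle x,y\rangle=x^*y$ and left action $a\cdot x=\alpha(a)x$. Taking $E={}_\alpha M$ in Theorem B gives the following.

**Corollary 4.** *The analytic crossed product $\rho_\pi(H^\infty({}_\alpha M))$ is reflexive for every $W^*$-algebra $M$, every normal $*$-endomorphism $\alpha$ of $M$, and every faithful normal representation $\pi$.*

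This contains Helmer's results for inner automorphisms and for automorphisms of factors [6, Theorem 3.21 and Corollary 3.22]. His separate results on hyperreflexivity and on the compression to the symmetric Fock space are not considered here.
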